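\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title{The Optimal Distortions for the Binary Multiple Descriptions Problem with No Excess Marginal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multiple-descriptions (MD) problem is considered when every description is itself an optimal lossy code. The optimal central distortion for two descriptions is determined for every binary memoryless source under Hamming distortion. It is attained by the Zhang--Berger scheme, which settles the binary case of a problem posed by Zhang and Berger in 1995. For three equal-rate descriptions of a binary symmetric source, it is shown that a majority vote over independent codebooks is optimal. The problem is also solved for any number of descriptions when the side decoders reconstruct different components of a source with full support. The converses rest on a new argument that applies to arbitrary codes and finite sources.
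\end{abstract}

\section{Introduction}
In the multiple-descriptions (MD) problem, one encoder produces several descriptions of a memoryless source, and each subset of them must support a reconstruction of prescribed quality. The case of two descriptions of a binary source with Hamming distortion goes back to \cite{WWZ} and is still open in general. It has two extremes. In the first, the two descriptions together form an optimal point-to-point (PtP) code. Berger and Zhang \cite{BZ} and Ahlswede \cite{Ahl} solved this case, in which the El Gamal--Cover scheme \cite{EGC} is optimal. In the second, each description alone is an optimal PtP code, and one asks how much is gained by receiving both. This is the \emph{no excess marginal rate} problem of Zhang and Berger \cite{ZB95}, whose paper is the closest to ours. They gave upper and lower bounds on the central distortion. For the binary symmetric source (BSS) the bounds are close but do not meet, and to our knowledge the exact value has remained unknown. The upper bound uses the base layer of \cite{ZB87}, and an explicit expression for it for the BSS appears in \cite{ZDCS}.

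There were reasons to doubt that a single-letter random code gives the answer. The base layer was extended to more descriptions in \cite{VKG,CMS}. Shirani and Pradhan \cite{SP14,SP16} then showed that linear codes improve on these schemes, in examples where several decoders operate at their PtP limits. Recently, Brolin, Chen and Liu \cite{BCL} showed that the Zhang--Berger (ZB) region is not tight for a ternary source. They also found list-reconstruction problems with no excess marginal rate in which it is tight, and there the PtP bounds serve as the converse.

In this paper we prove that the ZB scheme is optimal at no excess marginal rate for every binary source and all side distortions. We also solve a three-descriptions problem for the BSS, and a class of problems with any number of descriptions. In none of these can linear codes, or any other codes, improve on random codebooks.

The MD converses in \cite{Oz,SSC} introduce a noisy version of the source. We argue differently. Given one optimal description, the source is nearly a product distribution \cite{SC}. We tilt the partition function of another codebook one coordinate at a time, and find that the channel from a source symbol to its reconstruction must be a mixture of channels of a rigid form. The coordinatewise replacement is Lindeberg's method (see \cite{KM} for its use with partition functions). We also use Marton's transportation inequality \cite{Mar} in the manner of \cite{PW}.

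Section II gives the set-up and the ZB scheme. Section III solves the binary problems. Section IV treats sources with full support. Section V proves the general outer bound used in Sections III and IV, and its proof does not depend on those sections. Section VI concludes the paper.

\section{The Zhang--Berger Scheme}
Logarithms are natural, $\bar t=1-t$, $t_+=\max(t,0)$, and $h_b$ is the binary entropy. All alphabets are finite.

\textbf{Set-up:} The source $X^n$ is i.i.d.\ with distribution $P>0$. Description $l\in[1:L]$ is a function $M_l$ of $X^n$. Decoder $N\subset[1:L]$ receives $(M_l)_{l\in N}$ and has a finite per-letter distortion $d_N$. A vector $(R_l,D_N)$ is achievable if, for every $\delta>0$ and all large $n$, some code has rates at most $R_l+\delta$ and expected distortions at most $D_N+\delta$. Side decoder $l$ outputs $A_l^n$, and its PtP rate-distortion function is $R_l(\cdot)$. Throughout the paper, $R_l=R_l(D_l)$ for every $l$.

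\textbf{Backward Channels:} Suppose that $D_l$ exceeds the minimum possible distortion. By the dual formula for the rate-distortion function \cite{Ber}, there are $\lambda\ge0$ and $\chi>0$ such that $R_l(D_l)=E\log\chi(X)-\lambda D_l$ and $\sum_xP(x)\chi(x)e^{-\lambda d_l(x,a)}\le1$ for all $a$. Define the strictly positive channel
\[
K_l(x|a)\propto P(x)\chi(x)e^{-\lambda d_l(x,a)}.
\]
Every pair $(X,A)$ with $X\sim P$ then satisfies
\begin{multline}\label{dual}
E[-\log K_l(X|A)]\le H(X)-R_l(D_l)\\+\lambda\,(Ed_l(X,A)-D_l).
\end{multline}
For a $Be(p)$ source with Hamming distortion and $D_l<p\le1/2$, we take $K_l$ to be the BSC$(D_l)$.

Call $M_l$ \emph{$\delta$-tight} if
\begin{equation}\label{tight}
H(M_l)+E[-\log K_l^n(X^n|A_l^n)]-nH(X)\le n\delta .
\end{equation}
Since $M_l$ is a function of $X^n$, the left side equals $E\,D(P_{X^n|M_l}\|K_l^n(\cdot|A_l^n))$. By \eqref{dual}, along a sequence of codes with no excess marginal rate, every description is $\delta$-tight with $\delta\to0$.

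\textbf{Base and Refinement Layers:} A base layer codebook is generated from $P_U$, and its index is sent on every description. Description $l$ also carries the index of a refinement codeword generated from $P_{A_l|U}$. We need the following special case of \cite{ZB87,VKG}. If $A_1,\dots,A_L$ are independent given $(X,U)$, then at rates $R_l=I(X;U,A_l)$ each decoder $N$ can attain the distortion of any function of $U$ and $(A_l)_{l\in N}$.

\section{Binary Sources}
\subsection{Two Descriptions}
Let $X$ be $Be(p)$, and let all three distortions be Hamming. Write $A,B,C$ for the outputs of decoders 1, 2 and 12, and $D_0$ for the central distortion. We assume
\[
0<D_2\le D_1<p\le 1/2,\qquad R_l=h_b(p)-h_b(D_l).
\]
In the remaining cases one description is lossless or has rate zero, and the problem is trivial. Put $\sigma=\bar D_1D_2$, $\tau=D_1\bar D_2$, and
\begin{gather*}
\alpha(r)=\frac{r-D_1}{1-2D_1},\qquad \beta(r)=\frac{\bar D_2-r}{1-2D_2},\\
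g(r)=\alpha(r)\beta(r)\Big(\frac{\sigma}{r}-\frac{\tau}{\bar r}\Big).
\end{gather*}
If $X=a$ has probability $r$ and the backward channels are $K_1$ and $K_2$, then $A=a$ has probability $\alpha(r)$ and $B=\bar a$ has probability $\beta(r)$. Define
\begin{equation}\label{star}
D_0^*=D_2-\max_{D_1\le r\le p}g(r).
\end{equation}

\begin{theorem}
The ZB scheme achieves $D_0=D_0^*$.
\end{theorem}
\begin{IEEEproof}
Fix $r\in[D_1,p]$.

\textbf{Encoding:} Choose a binary $U$ such that the channel from $U$ to $X$ is a BSC$(r)$. This is possible since $r\le p\le\bar r$. Given $U$, choose $A$ and $B$ independent given $X$, with backward channels $K_1$ and $K_2$. This is possible since $D_l\le r\le\bar D_l$. Then $H(X|U,A)=h_b(D_1)$ and $H(X|U,B)=h_b(D_2)$, so the rates are as required.

\textbf{Decoding:} The side decoders output $A$ and $B$. The central decoder outputs $B$, except when $B=U\ne A$, in which case it outputs $A$. On this event, $X=A$ has probability $\alpha(r)\beta(r)\sigma/r$ and $X=B$ has probability $\alpha(r)\beta(r)\tau/\bar r$. So the central distortion is $D_2-g(r)$.
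\end{IEEEproof}

The next theorem is our main result.

\begin{theorem}\label{main}
No code with these rates and side distortions achieves $D_0<D_0^*$.
\end{theorem}
\begin{IEEEproof}
Suppose that $D_0$ is achievable.

\textbf{Step 1:} By Theorem \ref{outer}, there is a distribution $\pi$ of $(X,A,B,C)$ with $X\sim Be(p)$ and $\pi(C\ne X)\le D_0$ that has the following form. For each $a$, $\pi(x,a,b,c)$ is a finite sum
\begin{equation}\label{mix}
\sum_k w_k\,K_1(x|a)\,\frac{\nu_k(b,c)K_2(x|b)}{\sum_{b',c'}\nu_k(b',c')K_2(x|b')},
\end{equation}
where the $\nu_k$ are distributions, $w_k\ge0$, and $\sum_kw_k=\pi(A=a)$. The same holds with the two descriptions exchanged. In particular, the backward channels of $\pi$ are $K_1$ and $K_2$. Hence $\pi(A=a)=\alpha(P(a))$ and $\pi(B=\bar a)=\beta(P(a))$.

Let $\rho_k$ be the denominator in \eqref{mix} at $x=a$. Its value at $x=\bar a$ is $\bar\rho_k$. We have $\rho_k\in[D_2,\bar D_2]$ and $\sum_c\nu_k(\bar a,c)=\beta(\rho_k)$.

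\textbf{Step 2:} When $b=a$, each term of \eqref{mix} favors $x=a$ by the factor $\bar D_1\bar D_2\bar\rho_k/(D_1D_2\rho_k)>1$. So on $\{A=B\}$, $C$ errs at least as often as $B$. For the disagreements, define
\[
u_{ac}=\pi(a,a,\bar a,c),\qquad v_{ac}=\pi(\bar a,a,\bar a,c).
\]
Here $u_{ac}$ is the mass on which $B$ errs, and $v_{ac}$ is the mass on which $A$ errs. Put $\gamma=(D_1-D_2)/2\ge0$. Then
\begin{gather}
D_0\ge D_2-\sum_{a,c}(u_{ac}-v_{ac})_+,\label{err}\\
\sum_{a,c}(u_{ac}-v_{ac})=-2\gamma.\label{bal}
\end{gather}
Pairs $(a,c)$ of zero mass are omitted from now on.

\textbf{Step 3:} Put $N_{kc}=w_k\nu_k(\bar a,c)$. By \eqref{mix},
\[
\Big(\frac{u_{ac}}{\sigma},\frac{v_{ac}}{\tau}\Big)=\sum_kN_{kc}\Big(\frac1{\rho_k},\frac1{\bar\rho_k}\Big).
\]
Write this vector as $N_{ac}(1/r_{ac},1/\bar r_{ac})$ with $N_{ac}>0$ and $0<r_{ac}<1$. The terms with $N_{kc}>0$ have $\rho_k<\bar D_2$, so $r_{ac}<\bar D_2$.

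On the cone $\bar D_2\xi>D_2\zeta>0$, the function
\[
\Phi(\xi,\zeta)=\frac{\xi\zeta}{\bar D_2\xi-D_2\zeta}
=\frac{\zeta}{\bar D_2}+\frac{D_2\,\zeta^2}{\bar D_2(\bar D_2\xi-D_2\zeta)}
\]
is convex and homogeneous of degree one, and hence subadditive. Also $(1-2D_2)\Phi(N/r,N/\bar r)=N/\beta(r)$. Therefore
\[
\sum_c\frac{N_{ac}}{\beta(r_{ac})}\le\sum_{k,c:\,N_{kc}>0}\frac{N_{kc}}{\beta(\rho_k)}\le\sum_kw_k=\alpha(P(a)).
\]

Now use the representation of $\pi$ given $B=\bar a$. It expresses the same vector $(u_{ac}/\sigma,v_{ac}/\tau)$ as a sum of terms $N'(1/\rho',1/\bar\rho')$ with $\rho'\in(D_1,\bar D_1]$. The same argument, with the function $\xi\zeta/(\bar D_1\zeta-D_1\xi)$, gives $r_{ac}\in(D_1,\bar D_1]$ and $\sum_cN_{ac}/\alpha(r_{ac})\le\beta(P(a))$.

Set $\omega_{ac}=N_{ac}/(\alpha(r_{ac})\beta(r_{ac}))$, so that
\begin{equation}\label{uv}
u_{ac}-v_{ac}=\omega_{ac}\,g(r_{ac}).
\end{equation}
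An affine function $\ell$ that is nonnegative at $D_1$ and at $\bar D_2$ is a nonnegative combination of $\alpha$ and $\beta$. The two inequalities above thus give, for every such $\ell$,
\begin{equation}\label{aff}
\sum_c\omega_{ac}\,\ell(r_{ac})\le\ell(P(a)),\qquad a=0,1.
\end{equation}

\textbf{Step 4:} Expanding the definition of $g$ gives
\[
g(r)=-\gamma+\frac{\frac{\sigma+\tau}{2}(1-2r)-\sigma\tau\big(\frac1r-\frac1{\bar r}\big)}{(1-2D_1)(1-2D_2)}.
\]
So $g$ is concave on $(0,1/2]$, and
\begin{equation}\label{sym}
g(r)+g(\bar r)=-2\gamma.
\end{equation}
Also $g(D_1)=g(\bar D_2)=0$, $g(D_2)=-2\gamma$ and $g(1/2)=-\gamma$.

Let $I=[D_1,\bar D_1]$. Let $r^*$ maximize $g$ on $[D_1,1/2]$, and put $g^*=g(r^*)\ge0$. By concavity, $g\ge-\gamma$ on $[D_1,1/2]$. By \eqref{sym}, $g\le-\gamma$ on $[1/2,\bar D_1]$. Hence $g\le g^*$ on $I$. Since $g\ge0$ on $[D_1,r^*]$, every $r\in I$ with $g(r)<0$ exceeds $r^*$.

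If $g^*=0$, the theorem follows from \eqref{err} and \eqref{uv}. So assume $g^*>0$. Let $\ell$ be the constant $g^*$ if $p\ge r^*$, and the tangent to $g$ at $p$ if $p<r^*$. In both cases:
\begin{itemize}
\item $\ell$ is nondecreasing, and $\ell\ge g^*$ on $[r^*,1]$;
\item $\ell\ge g$ on $I$, $\ell(D_1)\ge0$, and $\ell(D_2)\ge-2\gamma$;
\item $\ell(p)=\max_{[D_1,p]}g$.
\end{itemize}

\textbf{Step 5:} Let $\kappa=g^*/(2g^*+2\gamma)$, so that $\bar\kappa g^*=\kappa(2\gamma+g^*)$. Define
\[
\ell_1(r)=\bar\kappa\,\ell(r),\qquad \ell_0(r)=\kappa\,(2\gamma+\ell(\bar r)).
\]
Both functions are nonnegative at $D_1$ and at $\bar D_2$. We claim that on $I$,
\begin{equation}\label{cert}
g_+-\kappa g=\max(\bar\kappa g,-\kappa g)\le\min(\ell_0,\ell_1).
\end{equation}
We always have $\bar\kappa g\le\ell_1$, and $-\kappa g\le\ell_0$ by \eqref{sym}. This covers the case $g(r)=0$. If $g(r)>0$, then $g(\bar r)<0$ and $\bar r>r^*$, so
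\[
\ell_0(r)\ge\kappa(2\gamma+g^*)=\bar\kappa g^*\ge\bar\kappa g(r).
\]
If $g(r)<0$, then $r>r^*$, so
\[
\ell_1(r)\ge\bar\kappa g^*=\kappa(2\gamma+g^*)\ge\kappa(2\gamma+g(\bar r))=-\kappa g(r).
\]
This proves \eqref{cert}.

\textbf{Step 6:} By \eqref{bal}, \eqref{uv}, \eqref{cert} and \eqref{aff},
\begin{align*}
\sum_{a,c}(u_{ac}-v_{ac})_+&\le\sum_{a,c}\omega_{ac}\ell_a(r_{ac})-2\gamma\kappa\\
&\le\ell_1(p)+\ell_0(\bar p)-2\gamma\kappa=\ell(p).
\end{align*}
Now \eqref{err} gives $D_0\ge D_2-\ell(p)=D_0^*$.
\end{IEEEproof}

\begin{remark}
For the BSS with $D_1=D_2=D$, we have $\sigma=D\bar D$. The maximizer in \eqref{star} satisfies $r\bar r=w$, where $w=(\sqrt{\sigma^2+2\sigma}-\sigma)/2$. Thus
\[
D_0^*=D-\frac{\sigma\sqrt{1-4w}}{1-4\sigma}\Big(1-\frac\sigma w\Big).
\]
At $D=0.11$, about half a bit per description, $D_0^*\approx0.0711$. As $D\to0$, $D_0^*\sim2\sqrt2\,D^{3/2}$. Independent codebooks correspond to $r=1/2$ and give only $D_0=D$.
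\end{remark}

\subsection{Three Descriptions}
Now let $X$ be a BSS with Hamming distortion. Let $D_l=D\in(0,1/2)$ and $R_l=\log2-h_b(D)$ for $l=1,2,3$. Write $K$ for the BSC$(D)$.

\begin{theorem}
Independent codebooks achieve $D_{123}=3D^2-2D^3$.
\end{theorem}
\begin{IEEEproof}
Take $U$ constant and let $A_1,A_2,A_3$ be outputs of independent BSC$(D)$'s with input $X$. The central decoder takes a majority vote.
\end{IEEEproof}

\begin{theorem}\label{three}
No code with these rates and side distortions achieves $D_{123}<3D^2-2D^3$.
\end{theorem}
\begin{IEEEproof}
Consider a code whose three descriptions are $\delta$-tight. Let $\theta=\bar D/D$. Fix $\epsilon,\eta\in(0,1/2)$ and put $m_0=\lceil1/\eta\rceil$.

\textbf{Step 1:} By Lemma \ref{scale} in the appendix, for large $n$ there is $t\ge\eta^{m_0}n$ with the following property. Let $T$ be a uniformly random $t$-subset of $[1:n]$, and let $Y=(M_1,M_2,X_{T^c})$. Then the average divergence of $P_{X_T|Y}$ from the product of its marginals is at most $3\eta t$.

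For $i\in T$, put $\mu_i=\Pr(X_i=1|Y,T)$. Below we apply Lemma \ref{tilt} for each fixed $T$, divide by $t$, and average over $T$. We write $o(1)$ for terms that vanish when first $n\to\infty$ and $\delta\to0$, then $\eta\to0$, and then $\epsilon\to0$.

\textbf{Step 2:} Apply Lemma \ref{tilt} to $M_3$ with this $Y$ and these marginals. Let $f_{y,i}(x,m)$ be minus the indicator that the central decoder errs at position $i$ when $X_i=x$ and $M_3=m$.

For any $\nu$, the channel from $x$ to $m$ in \eqref{Lam} has the binary symbol $b=a_{3,i}(m)$ as a sufficient statistic. Let $q_0$ and $q_1$ be the probabilities that $b\ne x$ given $x=0$ and $x=1$. They satisfy $\bar q_0\bar q_1=\theta^2q_0q_1$, which can be written as
\[
(1+(\theta^2-1)q_0)(1+(\theta^2-1)q_1)=\theta^2 .
\]
Hence, for some $s\in[1/\theta,\theta]$,
\[
q_0=\frac{\theta s-1}{\theta^2-1},\qquad q_1=\frac{\theta/s-1}{\theta^2-1}.
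\]
With prior $\mu$ on $x=1$, the rule that outputs $b$ has error
\[
\frac{\theta(\bar\mu s+\mu/s)-1}{\theta^2-1}.
\]
The two constant rules have errors given by the same expression at $s=\theta^{\pm1}$. Since $q_0+q_1\le1$, the rule that outputs $\bar b$ has error at least $\min(\mu,\bar\mu)$. So with
\[
\phi(\mu)=\min_{1/\theta\le s\le\theta}(\bar\mu s+\mu/s),
\]
we have $-\Lambda_{Y,i}\ge(\theta\phi(\mu_i)-1)/(\theta^2-1)$. Since $T$ is uniform, the lemma gives
\begin{equation}\label{last}
D_{123}\ge\frac{\theta\,E\big[\frac1t\sum_{i\in T}\phi(\mu_i)\big]-1}{\theta^2-1}-o(1).
\end{equation}

\textbf{Step 3:} Let $s_i$ attain $\phi(\mu_i)$. For fixed $T$ it is a function of $(M_1,M_2,X_{T^c})$, and we set it to $1$ on triples of probability zero. Then $E\phi(\mu_i)=E\,s_i^{1-2X_i}$.

Apply Lemma \ref{tilt} to $M_2$, now with $Y=(M_1,X_{T^c})$, marginals $K(\cdot|A_{1,i})$, and $f_{y,i}(x,m)=-s_i(y,m)^{1-2x}$. By the tightness of $M_1$ and the chain rule for divergence, we may take $\Delta=n\delta$.

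Fix $\nu$, and abbreviate $a=A_{1,i}$, $b=a_{2,i}(m)$ and $s=s_i(y,m)$. Let $\rho$ be the denominator in \eqref{Lam} at $x=0$, so that its value at $x=1$ is $\bar\rho$. For every $m$, the inequality of arithmetic and geometric means gives
\[
\frac{K(0|a)K(0|b)\,s}{\rho}+\frac{K(1|a)K(1|b)}{s\,\bar\rho}\ge\frac{2D\bar D}{\sqrt{\rho\bar\rho}}\ge4D\bar D.
\]
Averaging over $m\sim\nu$ shows that $-\Lambda_{Y,i}\ge4D\bar D$. Therefore
\[
E\Big[\frac1t\sum_{i\in T}\phi(\mu_i)\Big]\ge4D\bar D-o(1).
\]

\textbf{Step 4:} Substituting in \eqref{last} and taking the limits,
\[
D_{123}\ge\frac{4\theta D\bar D-1}{\theta^2-1}=3D^2-2D^3.
\]
\end{IEEEproof}

\begin{remark}
Consider any number of descriptions of a BSS with equal side distortions. One base layer attains the value in Theorem \ref{main} at all pairs simultaneously. Independent codebooks attain the value in Theorem \ref{three} at all triples simultaneously. We do not determine the trade-off between the two levels.
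\end{remark}

\section{Sources with Full Support}
In the examples of \cite{SP14}, different decoders reconstruct different parts of a vector source. We now solve a general problem of this kind. Let $X=(S_1,\dots,S_L)$ have a strictly positive distribution on a product of finite alphabets. Side decoder $l$ reconstructs $S_l$ with Hamming distortion $D_l$, where $0<D_l<1-\max_sP_{S_l}(s)$. The distortion functions $d_N$ for $|N|\ge2$ are arbitrary.

\begin{theorem}
The PtP optimal test channel $p_l(a|s)$ of $S_l$ is unique. Let $A_1,\dots,A_L$ be generated independently from $S_1,\dots,S_L$ by these channels. At rates $R_l=R_l(D_l)$, the distortions $(D_N)_{|N|\ge2}$ are achievable if and only if, for every such $N$,
\[
D_N\ge\min_{\varphi}E\,d_N\big(X,\varphi((A_l)_{l\in N})\big).
\]
\end{theorem}
\begin{IEEEproof}
Achievability follows from Section II with $U$ constant.

\textbf{Step 1:} Let $K_l'(s|a)$ be the backward channel of Section II for the source $S_l$. For the source $X$ we can then take
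\[
K_l(x|a)=K_l'(s_l|a)P(x)/P_{S_l}(s_l).
\]
Since $R_l(D_l)>0$, we have $\lambda>0$, and the matrix $(e^{-\lambda 1\{s\ne a\}})$ is nonsingular. So the functions $K_l'(\cdot|a)$ are linearly independent. Consequently, at most one distribution of $(S_l,A_l)$ has marginal $P_{S_l}$ and backward channel $K'_l$. By \eqref{dual}, every optimal test channel has this backward channel, which proves uniqueness. For the letters $a$ of positive probability, the functions $p_l(a|\cdot)$ are positive and linearly independent. We restrict attention to these letters.

\textbf{Step 2:} Fix $N$, and apply Theorem \ref{outer} to the descriptions in $N$ and the joint decoder $N$. By Step 1, the resulting $\pi$ has test channels $p_l$. Consider the ratio
\[
\frac{\pi(x,a_N,c)}{P(x)\prod_{l\in N}p_l(a_l|s_l)}.
\]
In \eqref{local}, the factors $P(x)/P_{S_j}(s_j)$ cancel between the numerator and the denominator. So the fraction there depends on $x$ only through $(s_j)_{j\in N\setminus\{l\}}$. Also $\pi(a_l)K_l(x|a_l)=P(x)p_l(a_l|s_l)$. Hence the ratio depends neither on $s_l$ nor on the components outside $N$. This holds for every $l\in N$, and $P$ has full support. So the ratio is a function $\kappa(a_N,c)$.

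\textbf{Step 3:} For every $x$,
\[
\sum_{a_N}\Big(\sum_c\kappa(a_N,c)-1\Big)\prod_{l\in N}p_l(a_l|s_l)=0 .
\]
The products are linearly independent functions of $x$, so $\sum_c\kappa(a_N,c)=1$. Thus the $A_l$ are independent given $X$, and $X\leftrightarrow A_N\leftrightarrow C$ is a Markov chain. The bound on $D_N$ follows.
\end{IEEEproof}

\section{An Outer Bound for General Sources}
Here the source, the distortion functions and $L$ are arbitrary, and each $D_l$ exceeds its minimum possible value. Let $C$ collect the outputs of all decoders that receive at least two descriptions. Let $a_{-l}=(a_j)_{j\ne l}$.

\begin{theorem}\label{outer}
Suppose that $(R_l(D_l),D_N)$ is achievable. Then there is a distribution $\pi$ of $(X,A_1,\dots,A_L,C)$ with $X\sim P$ that meets all the distortion constraints and has the following property. For every $l$ and every $a_l$ with $\pi(a_l)>0$, the conditional distribution $\pi(x,a_{-l},c|a_l)$ is a finite mixture of distributions of the form
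\begin{equation}\label{local}
K_l(x|a_l)\,\frac{\nu(a_{-l},c)\prod_{j\ne l}K_j(x|a_j)}{\sum_{a'_{-l},c'}\nu(a'_{-l},c')\prod_{j\ne l}K_j(x|a'_j)},
\end{equation}
where $\nu$ is a distribution.
\end{theorem}
\begin{IEEEproof}
Take a sequence of codes achieving the vector, so that their descriptions are $\delta$-tight with $\delta\to0$. Let $\pi$ be a subsequential limit of the joint distributions of the source symbol and the reconstructions at a uniformly random position. It has marginal $P$ and meets the distortion constraints.

Fix $l$, $a_l$ and a function $f(x,a_{-l},c)$. Apply Lemma \ref{tilt} to the descriptions other than $l$, with $T=[1:n]$, $Y=M_l$, marginals $K_l(\cdot|A_{l,i})$ and $\Delta=n\delta$. Let $f_{y,i}(x,m)$ be $f$ evaluated at $x$ and at the $i$th reconstruction symbols produced by the messages $(y,m)$, multiplied by the indicator that $a_{l,i}(y)=a_l$.

A distribution on $m$ induces one on $(a_{-l},c)$. So $\Lambda_{y,i}$ is at most this indicator times $\Lambda(f)$, the largest expectation of $f$ under a distribution of the form \eqref{local}. Divide the bound of the lemma by $n$, pass to the limit, and then let $\epsilon\to0$. This gives $E_\pi[f|A_l=a_l]\le\Lambda(f)$ for every $f$.

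The distributions \eqref{local} form a compact subset of a finite-dimensional space. By the separating hyperplane theorem, $\pi(\cdot|a_l)$ lies in their convex hull.
\end{IEEEproof}

\begin{remark}
In the ZB scheme, the mixture components are indexed by the value of $U$, which is the same for every $l$. Theorem \ref{outer} allows unrelated mixtures for different $l$. Theorem \ref{main} shows that this freedom does not help for binary sources with Hamming distortion. We do not know whether the bound is tight for larger alphabets.
\end{remark}

\section{Conclusion}
The two-descriptions problem with no excess marginal rate was solved for all binary sources with Hamming distortion, and the ZB scheme was shown to be optimal. Independent codebooks were shown to be optimal for the central decoder of three descriptions of a BSS, and for any number of descriptions of the components of a source with full support. The binary problem with positive excess marginal rate is not settled here.

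\appendix
Let $\mathcal S$ be a set of description indices and let $M=(M_l)_{l\in\mathcal S}$. Let $a_{l,i}(m)$ be the $i$th output symbol of side decoder $l$ when $M=m$. Put
\[
k_i(x,m)=\prod_{l\in\mathcal S}K_l(x|a_{l,i}(m)).
\]

\begin{lemma}\label{tilt}
Suppose that $M_l$ is $\delta$-tight for each $l\in\mathcal S$. Let $T\subset[1:n]$, and let $Y$ be a function of $X^n$ that determines $X_{T^c}$. Let $\mu_{y,i}$, $i\in T$, be distributions on the source alphabet such that
\[
E\,D\Big(P_{X_T|Y}\,\Big\|\prod_{i\in T}\mu_{Y,i}\Big)\le\Delta.
\]
For functions $f_{y,i}(x,m)$ with values in $[-F,F]$, define
\begin{equation}\label{Lam}
\Lambda_{y,i}=\max_\nu\sum_x\mu_{y,i}(x)\frac{\sum_m\nu(m)k_i(x,m)f_{y,i}(x,m)}{\sum_m\nu(m)k_i(x,m)},
\end{equation}
where $\nu$ ranges over the distributions on $m$. Then, for $0<\epsilon\le1$,
\begin{multline*}
\sum_{i\in T}E\big[f_{Y,i}(X_i,M)-\Lambda_{Y,i}\big]\\
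\le\frac{\epsilon F^2|T|}{2}+\frac{|\mathcal S|n\delta+\Gamma\sqrt{|T|\Delta}}{\epsilon},
\end{multline*}
where $\Gamma=2F-2\sum_{l\in\mathcal S}\log\min_{x,a}K_l(x|a)$.
\end{lemma}
\begin{IEEEproof}
Define
\begin{align*}
W(x^n,m)&=\prod_{l\in\mathcal S}P_{M_l}(m_l)\prod_{i=1}^nk_i(x_i,m),\\
Z(x^n)&=\sum_mW(x^n,m),\\
Z_y(x^n)&=\sum_mW(x^n,m)\,e^{\epsilon\sum_{i\in T}f_{y,i}(x_i,m)}.
\end{align*}
Let $\psi_y(x_T)=\log(Z_y(x^n)/Z(x^n))$, where $x_{T^c}$ is the value determined by $y$.

\textbf{Step 1:} $Z$ is a product of $|\mathcal S|$ probability distributions on source sequences. Hence $E\log Z(X^n)\le-|\mathcal S|nH(X)$. In $Z_Y(X^n)$, keep only the term $m=M$ and use \eqref{tight}. This gives
\begin{equation}\label{low}
E\,\psi_Y(X_T)\ge\epsilon\sum_{i\in T}Ef_{Y,i}(X_i,M)-|\mathcal S|n\delta .
\end{equation}

\textbf{Step 2:} Given $Y=y$, let $\tilde X_T$ have distribution $\prod_i\mu_{y,i}$. Marton's inequality \cite{Mar} states that any distribution on $|T|$ coordinates can be coupled with a product distribution at expected Hamming distance at most $\sqrt{|T|D/2}$, where $D$ is its divergence from the product. Changing one coordinate of $x_T$ changes $\psi_y$ by at most $\Gamma$. With Jensen's inequality, this gives
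\begin{equation}\label{mid}
E\,\psi_Y(X_T)\le E\,\psi_Y(\tilde X_T)+\Gamma\sqrt{|T|\Delta}.
\end{equation}

\textbf{Step 3:} Pass from $Z$ to $Z_y$ by inserting the factors $e^{\epsilon f_{y,i}}$ one at a time. Inserting the factor at position $i$ changes the logarithm by
\[
\log\frac{\sum_m\nu(m)k_i(x_i,m)\,e^{\epsilon f_{y,i}(x_i,m)}}{\sum_m\nu(m)k_i(x_i,m)}.
\]
Here $\nu(m)$ is the normalized product of all the other factors currently present. It depends on $y$ and on the coordinates other than $i$, but not on $x_i$.

By Hoeffding's lemma, this change is at most $\epsilon^2F^2/2$ plus $\epsilon$ times the fraction in \eqref{Lam} at $x=x_i$. Given $Y$, the symbol $\tilde X_i$ is independent of the other coordinates, and therefore of $\nu$. So the conditional expectation of the change is at most $\epsilon\Lambda_{Y,i}+\epsilon^2F^2/2$. Summing over $i\in T$ and combining with \eqref{low} and \eqref{mid} proves the lemma.
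\end{IEEEproof}

The next lemma is a variant of the conditioning argument in \cite{RT}.

\begin{lemma}\label{scale}
Let $X^n$ be binary and let $V$ be any finite random variable. Let $0<\eta<1$, $m_0=\lceil1/\eta\rceil$ and $n\ge\eta^{-m_0-1}$. Then there is an integer $t$ with $\eta^{m_0}n\le t\le n$ such that, on average over a uniformly random $t$-subset $T$,
\[
\sum_{i\in T}H(X_i|V,X_{T^c})-H(X_T|V,X_{T^c})\le3\eta t.
\]
\end{lemma}
\begin{IEEEproof}
Order the coordinates uniformly at random, and let $T_j$ consist of the first $j$. Let $e_j$ be the average conditional entropy of the first coordinate given $(V,X_{T_j^c})$. Then $e_j$ is nondecreasing in $j$, and $0\le e_j\le1$. By symmetry and the chain rule, the average in the lemma equals $\sum_{j\le t}(e_t-e_j)$.

Put $t_k=\lceil\eta^kn\rceil$ for $0\le k\le m_0$. Some $k<m_0$ has $e_{t_k}-e_{t_{k+1}}\le\eta$. For $t=t_k$, the sum is at most
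\[
t_{k+1}+\eta t\le2\eta t+1\le3\eta t.
\]
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{WWZ} J. K. Wolf, A. D. Wyner, and J. Ziv, ``Source coding for multiple descriptions,'' \emph{Bell Syst. Tech. J.}, vol. 59, 1980.
\bibitem{BZ} T. Berger and Z. Zhang, ``Minimum breakdown degradation in binary source encoding,'' \emph{IEEE Trans. Inf. Theory}, vol. 29, 1983.
\bibitem{Ahl} R. Ahlswede, ``The rate-distortion region for multiple descriptions without excess rate,'' \emph{IEEE Trans. Inf. Theory}, vol. 31, 1985.
\bibitem{EGC} A. El Gamal and T. M. Cover, ``Achievable rates for multiple descriptions,'' \emph{IEEE Trans. Inf. Theory}, vol. 28, 1982.
\bibitem{ZB95} Z. Zhang and T. Berger, ``Multiple description source coding with no excess marginal rate,'' \emph{IEEE Trans. Inf. Theory}, vol. 41, 1995.
\bibitem{ZB87} Z. Zhang and T. Berger, ``New results in binary multiple descriptions,'' \emph{IEEE Trans. Inf. Theory}, vol. 33, 1987.
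\bibitem{ZDCS} Y. Zhang, S. Dumitrescu, J. Chen, and Z. Sun, ``LDGM-based multiple description coding for finite alphabet sources,'' \emph{IEEE Trans. Commun.}, vol. 60, 2012.
\bibitem{VKG} R. Venkataramani, G. Kramer, and V. K. Goyal, ``Multiple description coding with many channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 49, 2003.
\bibitem{CMS} K. Viswanatha, E. Akyol, and K. Rose, ``Combinatorial message sharing and a new achievable region for multiple descriptions,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016.
\bibitem{SP14} F. Shirani and S. S. Pradhan, ``An achievable rate-distortion region for the multiple descriptions problem,'' arXiv:1402.2032, 2014.
\bibitem{SP16} F. Shirani and S. S. Pradhan, ``An achievable rate-distortion region for multiple descriptions source coding based on coset codes,'' arXiv:1602.01911, 2016.
\bibitem{BCL} C. Brolin, J. Chen, and Y. Liu, ``On the tightness of the Zhang--Berger region for two-description coding,'' arXiv:2612.16425, 2026.
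\bibitem{Oz} L. Ozarow, ``On a source-coding problem with two channels and three receivers,'' \emph{Bell Syst. Tech. J.}, vol. 59, 1980.
\bibitem{SSC} L. Song, S. Shao, and J. Chen, ``A lower bound on the sum rate of multiple description coding with symmetric distortion constraints,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\bibitem{SC} C. Schieler and P. Cuff, ``A connection between good rate-distortion codes and backward DMCs,'' arXiv:1307.7770, 2013.
\bibitem{KM} S. B. Korada and A. Montanari, ``Applications of the Lindeberg principle in communications and statistical learning,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{Mar} K. Marton, ``A simple proof of the blowing-up lemma,'' \emph{IEEE Trans. Inf. Theory}, vol. 32, 1986.
\bibitem{PW} Y. Polyanskiy and Y. Wu, ``Wasserstein continuity of entropy and outer bounds for interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016.
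\bibitem{Ber} T. Berger, \emph{Rate Distortion Theory}. Prentice-Hall, 1971, Ch. 2.
\bibitem{RT} P. Raghavendra and N. Tan, ``Approximating CSPs with global cardinality constraints using SDP hierarchies,'' in \emph{Proc. ACM-SIAM Symp. Discrete Algorithms}, 2012.
\end{thebibliography}

\end{document}
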